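\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}
\newcommand{\Part}[2]{\medskip\noindent{\bf Part (#1)\; #2.}}

\begin{document}
\title{Four Ramsey-Tur\'an numbers involving triangles,\\ and a counterexample to a conjecture of Kim, Kim and Liu}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho(3,s)$ be the largest limiting value of $e(G)/n^2$ over $n$-vertex graphs $G$ with independence number $o(n)$ whose edges can be colored with no blue $K_3$ and no red $K_s$. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi (1993) conjectured that $\rho(3,2q-1)=\frac12(1-\frac1{r(3,q)-1})$, and Kim, Kim and Liu (2019) conjectured that $\rho(3,2q)=\frac12(1-\frac1{r(3,q)})$. These formulas are known to hold for $s\le7$.

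We disprove the second conjecture in its first open case by showing that $\rho(3,8)=\frac{25}{56}$, and we show that it also fails for $\rho(3,12)$. The three values in between agree with the conjectures: $\rho(3,9)=\frac6{13}$, $\rho(3,10)=\frac{13}{28}$ and $\rho(3,11)=\frac8{17}$. Finally, we determine $\frac12-\rho(3,s)$ up to a factor $2+o(1)$ as $s\to\infty$.
\end{abstract}

\section{Introduction}

The Ramsey number $r(\ell,s)$ is the least $N$ such that every blue/red coloring of the edges of $K_N$ has a blue $K_\ell$ or a red $K_s$. Tur\'an's theorem describes the densest graphs without a given clique, and these graphs have independent sets of linear size. Ramsey-Tur\'an theory, which goes back to Erd\H{o}s and S\'os \cite{es}, asks how many edges can remain when such sets are forbidden. See \cite{ss} for a survey.

Call a graph \emph{$(K_\ell,K_s)$-free} if its edges can be colored with no blue $K_\ell$ and no red $K_s$. Let $RT(n,\ell,s,a)$ be the largest number of edges in such a graph with $n$ vertices and independence number at most $a$.

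\begin{definition}[Ramsey-Tur\'an density]
Put $\rho(\ell,s)=\lim_{\delta\to0}\lim_{n\to\infty}RT(n,\ell,s,\delta n)/n^2$, and define $\theta(s)$ by $\rho(3,s)=\frac12\big(1-\frac1{\theta(s)}\big)$.
\end{definition}

With one color, the density was found by Erd\H{o}s and S\'os \cite{es} for odd cliques, by Szemer\'edi \cite{sz} and Bollob\'as and Erd\H{o}s \cite{be} for $K_4$, and by Erd\H{o}s, Hajnal, S\'os and Szemer\'edi \cite{ehss} for all even cliques. Much less is known for two colors. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{ehsss} asked for the values $\rho(3,s)$, and the next two conjectures together predict all of them.

\begin{conjecture}[Erd\H{o}s et al. \cite{ehsss}]\label{odd}
$\theta(2q-1)=r(3,q)-1$ for every $q\ge2$.
\end{conjecture}

\begin{conjecture}[Kim, Kim and Liu \cite{kkl}]\label{even}
$\theta(2q)=r(3,q)$ for every $q\ge2$.
\end{conjecture}

Constructions in \cite{ehsss,kkl} give the lower bounds
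\begin{equation}\label{lower}
\theta(2q-1)\ge r(3,q)-1,\qquad \theta(2q)\ge r(3,q).
\end{equation}
Kim, Kim and Liu also proved both formulas when the independence number is restricted to be at most $n/e^{\omega(n)(\log n)^{1-1/q}}$, where $\omega(n)\to\infty$ slowly. For the original problem, the cases $s\le5$ were settled in \cite{ehsss} and the cases $s=6,7$ by Hu and Lin \cite{hl}.

\begin{theorem}[\cite{ehsss,hl}]\label{known}
For $s=3,4,5,6,7$ we have $\theta(s)=2,3,5,6,8$, respectively.
\end{theorem}

The later paper \cite{hl2} studies the dependence on $\delta$ when $s=6$. To our knowledge, no value with $s\ge8$ has been determined before.

A sequence of $n$-vertex $(K_\ell,K_s)$-free graphs is \emph{asymptotically extremal} if it has independence number $o(n)$ and $(\rho(\ell,s)+o(1))n^2$ edges. Following the formulation in \cite{hl}, the problem is \emph{weakly stable} if any two such sequences can be made isomorphic by adding and deleting $o(n^2)$ edges. Erd\H{o}s et al. \cite{ehsss} asked whether weak stability always holds. It does in the cases of Theorem \ref{known} \cite{ehsss,hl}.

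Our first result disproves Conjecture \ref{even} and finds the true value in its first open case.

\begin{theorem}\label{main}
Conjecture \ref{even} is false for $q=4$ and for $q=6$. More precisely,
\[
\rho(3,8)=\frac{25}{56}>\frac49\qquad\text{and}\qquad \rho(3,12)\ge\frac{26}{55}>\frac{17}{36}.
\]
Moreover, the problem for $(K_3,K_8)$ is not weakly stable.
\end{theorem}

Thus $\theta(8)=28/3$ is not even an integer. Our second result proves Conjecture \ref{odd} for $q=5,6$, and shows that Conjecture \ref{even} does hold for $q=5$.

\begin{theorem}\label{main2}
We have $\rho(3,9)=\frac6{13}$, $\rho(3,10)=\frac{13}{28}$ and $\rho(3,11)=\frac8{17}$.
\end{theorem}

For large $q$ we have $(\frac12+o(1))\frac{q^2}{\log q}\le r(3,q)\le(1+o(1))\frac{q^2}{\log q}$, by Hefty, Horn, King and Pfender \cite{hhkp} and Shearer \cite{sh}. Our last result proves unconditionally the estimate that these bounds would give under Conjecture \ref{odd}.

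\begin{theorem}\label{main3}
As $s\to\infty$,
\[
(2-o(1))\frac{\log s}{s^2}\le\frac12-\rho(3,s)\le(4+o(1))\frac{\log s}{s^2}.
\]
\end{theorem}

Only the first inequality is new. The trivial bound $\theta(s)<r(3,s)$ gives it with $\frac12$ in place of $2$.

Like Hu and Lin, we start from the reduction to weighted graphs in \cite{ehsss}. They go through the possible orders of the weighted graph. We instead bound its density in terms of one largest set spanning no edge of weight $\frac12$ and the vertices that can be exchanged into that set (Lemma \ref{key}). We then count edges in the manner of Graver and Yackel \cite{gy}. No computation is needed beyond the published facts in Section \ref{rg}.

\medskip\noindent{\bf Notation:} For a graph $G$, we write $e(G)$ for its number of edges, $\alpha(G)$ for its independence number, $N_G(v)$ for the neighborhood of $v$, and $G[X]$ for the subgraph induced by $X$. A vertex \emph{misses} $X$ if it has no neighbor in $X$. For vertex weights $x$, put $x(S)=\sum_{v\in S}x_v$. Logarithms are natural.

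\medskip\noindent{\bf Organization:} Section \ref{pre} contains the tools. Theorems \ref{main}, \ref{main2} and \ref{main3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. Section \ref{crp} discusses what remains open.

\section{Preliminaries}\label{pre}

\subsection{Small Ramsey graphs}\label{rg}

A \emph{$(3,q)$-graph} is a triangle-free graph with no independent $q$-set. If it has $N$ vertices, then all its degrees lie between $N-r(3,q-1)$ and $q-1$. In particular, a $(3,5)$-graph on $13$ vertices is $4$-regular. We use this observation and the next lemma without further comment.

\begin{lemma}[see {\cite[Tables 1 and 3]{gr}}]
For $q=2,\dots,9$ we have $r(3,q)=3$, $6$, $9$, $14$, $18$, $23$, $28$, $36$, and $r(3,10)\le42$. A $(3,5)$-graph on $12$ vertices has at least $20$ edges. A $(3,6)$-graph on $16$ or $17$ vertices has at least $32$ or $40$ edges, respectively.
\end{lemma}

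Let $\Gamma$ be the cycle $0,1,\dots,7$ with the two chords $\{1,5\}$ and $\{2,6\}$. Each of the two independent $4$-sets of the cycle contains a chord, so $\Gamma$ is a $(3,4)$-graph.

Let $F$ consist of cycles $v_0\dots v_7$ and $z_0\dots z_3$, with $z_i$ joined to $v_{2i}$ and $v_{2i+3}$ (indices modulo $8$). The automorphism $v_j\mapsto v_{j+2}$, $z_i\mapsto z_{i+1}$ exchanges
\[
V_1=\{z_0,z_2,v_1,v_2,v_5,v_6\}\quad\text{and}\quad V_2=\{z_1,z_3,v_3,v_4,v_7,v_0\},
\]
and the only edges of $F[V_1]$ are $v_1v_2$ and $v_5v_6$. An independent set with two of the $z_i$ lies in $V_1$ or $V_2$, and one with four of the $v_j$ contains no $z_i$. Hence $F$ is a $(3,5)$-graph.

\begin{lemma}\label{class}
(i) (K\'ery \cite{kery}) Every $(3,4)$-graph on $8$ vertices contains a copy of $\Gamma$.

(ii) (Radziszowski and Kreher \cite{rk}) Every $(3,5)$-graph with $12$ vertices and at most $21$ edges contains a copy of $F$.
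\end{lemma}

Indeed, there are three graphs in (i), obtained from $\Gamma$ by adding none, one or both of the chords $\{0,4\},\{3,7\}$. In (ii) there is one graph with $20$ edges, namely $F$, and there are two with $21$ edges, namely $F+v_0v_4$ and $F+v_0v_5$.

\subsection{Useful constructions and weighted graphs}

We need two classical graphs. An \emph{Erd\H{o}s graph} \cite{er} is a triangle-free graph on $n$ vertices with independence number $o(n)$. A \emph{BE-graph} \cite{be} is a $K_4$-free graph on $X\sqcup X'$, where $|X|=|X'|=n$, with independence number $o(n)$ and $(\frac12+o(1))n^2$ edges between $X$ and $X'$. Each of its two sides is triangle-free and spans $o(n^2)$ edges.

Consider a complete graph whose vertices and edges are colored blue or red, and whose edges have weights $\omega\in\{\frac12,1\}$. A red \emph{generalized $K_s$} is a pair of vertex sets $Y\subseteq X$ with $|X|+|Y|\ge s$ such that all edges in $X$ are red, all vertices of $Y$ are red, and all edges in $Y$ have weight $1$. Blue generalized cliques are defined in the same way.

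\begin{theorem}[Erd\H{o}s et al. \cite{ehsss}]\label{red}
For $s\ge3$, $\rho(3,s)$ is the maximum of $\sum_{a<b}\omega_{ab}y_ay_b$ over all such weighted graphs with no blue generalized $K_3$ and no red generalized $K_s$, and all probability vectors $y$ on their vertices.
\end{theorem}

\begin{definition}
An \emph{$m$-system} is a pair $(B,H)$ of edge-disjoint graphs on a common vertex set $V$ such that $B$ is triangle-free and
\[
|X|+\alpha(H[X])\le m\quad\text{for every independent set $X$ of $B$.}
\]
Let $Q(x)=\sum_vx_v^2+\sum_{vw\in E(H)}x_vx_w$ and $\tau(H)=\max_{x\ge0}\,(2x(V)-Q(x))$. Let $T(m)$ be the maximum of $\tau(H)$ over all $m$-systems, where the empty system has value $0$.
\end{definition}

\begin{lemma}\label{rec}
For $s\ge3$ we have $\theta(s)=\max_{0\le j<s}\,(j+T(s-1-j))$. In particular, $\theta(s)=\max\{T(s-1),\,\theta(s-1)+1\}$ for $s\ge4$.
\end{lemma}
\begin{proof}
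A weighted graph has no blue generalized $K_3$ exactly when its blue edges form a triangle-free graph and avoid the blue vertices. We may give weight $1$ to all blue edges and to all edges at blue vertices, since this creates no generalized clique. On the red vertices, let $B$ consist of the blue edges and $H$ of the edges of weight $\frac12$.

Suppose there are $j$ blue vertices. In a red generalized clique they can always be added to $X$, and they never lie in $Y$. So there is no red generalized $K_s$ exactly when $(B,H)$ is an $(s-1-j)$-system. Regard the blue vertices as isolated vertices in the definition of $Q$. Then $2\sum\omega_{ab}y_ay_b=1-Q(y)$. Writing $x=\lambda y$ and optimizing over $\lambda$ gives $1/\min_yQ(y)=j+\tau(H)$. Now apply Theorem \ref{red}.
\end{proof}

\subsection{An exchange lemma}\label{setup}

The notation of this subsection is used in all our upper bounds. Fix an $m$-system with $\tau=\tau(H)=T(m)$, take a maximizing vector $x$, and delete the vertices of weight zero. Differentiating gives the usual equality of weighted degrees (cf.\ \cite{bes}):
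\begin{equation}\label{opt}
2x_v+x(N_H(v))=2\quad\text{for all }v\in V,\qquad\text{and hence}\qquad \tau=x(V).
\end{equation}
Among the largest independent sets of $H$, choose $I$ with $x(I)$ maximum. Let $U$ be the set of vertices having exactly one $H$-neighbor in $I$, and call this neighbor the \emph{partner} of the vertex. Put $p=|I|$ and $u=|U|$.

\begin{lemma}\label{key}
There are disjoint $H$-independent sets $U_2,U_3\subseteq U$ of sizes $u_2\ge u_3$, with $u_2\ge1$ if $u\ge1$, such that
\begin{equation}\label{k1}
\tau\le p+\frac{u_2}3+\frac{u_3}6+\frac{u-u_2-u_3}{10}\le p+\frac{u+u_2}6\le p+\frac u3.
\end{equation}
The vertices of $U_2$ have distinct partners.
\end{lemma}
\begin{proof}
Every vertex outside $I\cup U$ has at least two $H$-neighbors in $I$. Summing \eqref{opt} over $I$ therefore gives $\tau\le p+x(U)/2$.

Call a set $S$ \emph{$j$-light} if $jx_w+x(N_H(w)\cap S)\le2$ for all $w\in S$. By the choice of $I$, no vertex of $U$ is heavier than its partner, so $U$ is $3$-light. Given a $j$-light set $S$, choose a maximal $H$-independent set $K\subseteq S$ greedily in order of decreasing weight. Each vertex of $S\setminus K$ has an $H$-neighbor in $K$ that is at least as heavy, so $S\setminus K$ is $(j+1)$-light. Summing over $K$ gives $jx(K)+x(S\setminus K)\le2|K|$, that is,
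\[
x(S)\le\frac2j|K|+\frac{j-1}j\,x(S\setminus K).
\]
Apply this to $U$ with $j=3$ to obtain $U_2$, and then to $U\setminus U_2$ with $j=4$ to obtain $U_3$. The remaining vertices form a $5$-light set, so each has weight at most $2/5$. This yields \eqref{k1}. If $u_3>u_2$, exchange the two sets, which only increases the bound.

Finally, if two vertices of $U_2$ had the same partner, they could replace it in $I$ to give a larger independent set of $H$.
\end{proof}

With $t_2=p+u_2$, $t_3=t_2+u_3$ and $t=p+u$, the first bound in \eqref{k1} reads
\begin{equation}\label{k2}
\tau\le\frac{2p}3+\frac{t_2}6+\frac{t_3}{15}+\frac t{10}.
\end{equation}
An independent set of $B$ has at most $m-1$ vertices, and at most $jm/(j+1)$ vertices if it lies in a union of $j$ independent sets of $H$. This gives the following upper bounds. The last column comes from \eqref{k2} and $t_2\le2p$.
\begin{equation}\label{tab}
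\begin{array}{c|cccc|c}
m&p&t_2&t_3&t&\tau-p\\\hline
7&8&13&17&22&10/3\\
8&13&17&22&27&25/6\\
9&13&22&22&35&149/30\\
10&17&22&27&41&59/10
\end{array}
\end{equation}

When this setting is used in Sections \ref{s3} and \ref{s4}, the words \emph{adjacent}, \emph{independent} and \emph{misses}, and the notation $N(v)$, refer to $B[I\cup U]$. Put $G=B[I]$, $d(v)=|N(v)\cap I|$ and $d_U(v)=|N(v)\cap U|$. Expressions such as $G-i+w$ denote induced subgraphs of $B$.

\begin{fact}\label{f}
(i) Every independent set $X$ satisfies $|X|+|X\cap I|\le m$. More generally, $|X|+|X\cap I|+\beta\le m$ if $X$ contains an $H$-independent set of $\beta$ vertices of $U$ whose partners lie outside $X$.

(ii) For $i\in I$ we have $d_U(i)\le m-2d(i)$. If equality holds, then every vertex of $N(i)\cap U$ has its partner in $N(i)$.

(iii) We have $\alpha(G)\le m/2$, and $\alpha(G-i+w)\le m/2$ whenever $w\in U$ has partner $i$.
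\end{fact}
\begin{proof}
In (i), the $\beta$ vertices together with $X\cap I$ are $H$-independent. Part (ii) is the case $X=N(i)$. For (iii), note that $I$ and $I-i+w$ are $H$-independent.
\end{proof}

We also need a lemma about systems in which $H$ is a matching. It will be applied to the system induced by $I\cup U_2$.

\begin{lemma}\label{match}
Consider an $m$-system in which $H$ has maximum degree at most $1$. If $m=6$, it has at most $10$ vertices. If $m=7$, it has at most $12$ vertices. If $m=9$, then $H$ cannot consist of eight edges and three isolated vertices.
\end{lemma}
\begin{proof}
Degrees and neighbors in this proof refer to $B$ unless stated otherwise. Independent sets have at most $2m/3$ vertices, so such a $4$-system has at most $5$ vertices. Deleting a vertex with all its $B$- and $H$-neighbors leaves an $(m-2)$-system. Deleting both ends of an $H$-edge with all their neighbors leaves an $(m-3)$-system.

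Suppose that $m=6$ and there are $11$ vertices. One of them is isolated in $H$. It has at most $4$ neighbors and at most $5$ non-neighbors, a contradiction.

Suppose that $m=7$ and there are $13$ vertices. Then $B$ is a $4$-regular $(3,5)$-graph, and each of the $13$ neighborhoods contains an $H$-edge. The ends of an $H$-edge have at most two common neighbors. Otherwise they have six common non-neighbors, and these contain an independent triple. So the at most six $H$-edges lie in at most $12$ neighborhoods, a contradiction.

In the last case there are $19$ vertices. By the previous cases, each $H$-isolated vertex has degree at least $6$, every other vertex has degree at least $5$, and at least $7$ vertices have a neighbor in any given $H$-edge. Since $\alpha(H[N_B(v)])$ is the number of components of $H$ meeting $N_B(v)$,
\[
9\cdot19\ge\sum_v|N_B(v)|+\sum_v\alpha(H[N_B(v)])\ge(3\cdot6+16\cdot5)+(3\cdot6+8\cdot7)=172,
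\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{The counterexamples}

The idea is to replace four classes of the usual construction by BE-graphs. A few extra blue pairs prevent a red clique from using both sides of more than one of them.

\begin{lemma}\label{con}
Suppose that a $(3,q)$-graph $R$ on $N$ vertices has edges $ab$ and $cd$ such that $N_R(a)\cup N_R(b)$ and $N_R(c)\cup N_R(d)$ are disjoint. Then $\theta(2q)\ge N+\frac43$.
\end{lemma}
\begin{proof}
Blow up each $v\in\{a,b,c,d\}$ into two non-adjacent copies $v,v'$, and add the edges
\[
ac,\qquad a'd,\qquad bc',\qquad b'd'.
\]
Call the resulting graph $R^*$. The new edges form a matching. A triangle of $R^*$ would therefore contain exactly one of them, and would give a common neighbor in $R$ of a vertex of $\{a,b\}$ and a vertex of $\{c,d\}$. So $R^*$ is triangle-free. Any two of the four pairs $\{v,v'\}$ are joined by an edge, so an independent set of $R^*$ contains at most one whole pair.

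Let $n=(3N+4)\ell$, ignoring rounding. Replace each of the eight copies by a class of size $2\ell$, and every other vertex by a class of size $3\ell$. Put a red Erd\H{o}s graph in each class of size $3\ell$, and a red BE-graph on the two classes of each pair $\{v,v'\}$. Join all other pairs of classes completely, in blue if they correspond to an edge of $R^*$ and in red otherwise. This graph has independence number $o(n)$ and no blue triangle.

The classes met by a red clique form an independent set of $R^*$, so they come from at most $q-1$ vertices of $R$. Each of these vertices contributes at most two vertices to the clique, unless the clique meets both sides of its BE-graph, in which case it contributes at most three. The latter happens at most once. Hence there is no red $K_{2q}$.

Up to $o(n^2)$, the number of non-edges is
\[
\tfrac12(N-4)(3\ell)^2+\tfrac12\cdot8(2\ell)^2+4\cdot\tfrac12(2\ell)^2=\frac{n^2}{2(N+4/3)},
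\]
which proves the lemma.
\end{proof}

In $\Gamma$, the edges $\{7,0\}$ and $\{3,4\}$ have the disjoint neighborhoods $\{6,7,0,1\}$ and $\{2,3,4,5\}$. Hence $\theta(8)\ge28/3$, that is, $\rho(3,8)\ge25/56$.

For $q=6$, add to $F$ four pairwise non-adjacent vertices $y_0,\dots,y_3$, joined respectively to the independent sets
\[
\{z_0,v_1,v_4,v_7\},\quad\{z_1,v_0,v_4,v_6\},\quad\{z_2,v_1,v_3,v_5\},\quad\{z_3,v_0,v_2,v_5\},
\]
and a vertex $y$ joined to all the $y_i$. The resulting graph $R$ is triangle-free and has $17$ vertices. We check that $\alpha(R)\le5$. An independent set with at most one new vertex has size at most $1+\alpha(F)=5$. The vertices of $F$ missing $\{y_i,y_j\}$ are covered by three cliques:
\[
\begin{array}{lll}
y_0,y_1:\ v_2v_3,\ z_2z_3,\ v_5;\quad&y_0,y_2:\ v_2z_1,\ v_6z_3,\ v_0;\quad&y_0,y_3:\ z_1z_2,\ v_3,\ v_6;\\
y_1,y_2:\ z_3z_0,\ v_2,\ v_7;&y_1,y_3:\ v_3z_0,\ v_7z_2,\ v_1;&y_2,y_3:\ v_6v_7,\ z_0z_1,\ v_4.
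\end{array}
\]
Only two vertices of $F$ miss any given three of the $y_i$, and none misses all four. So $R$ is a $(3,6)$-graph. The edges $v_2v_3$ and $v_6v_7$ have the disjoint neighborhoods
\[
\{v_1,v_2,v_3,v_4,z_0,z_1,y_2,y_3\}\quad\text{and}\quad\{v_5,v_6,v_7,v_0,z_2,z_3,y_0,y_1\}.
\]
Hence $\theta(12)\ge55/3$, that is, $\rho(3,12)\ge26/55$.

\subsection{$\rho(3,8)\le25/56$}

The next lemma is stated in a form that will also serve for $\rho(3,10)$.

\begin{lemma}\label{seven}
Consider a triangle-free graph on $A\sqcup W$ in which every independent set $X$ satisfies $|X|+|X\cap A|\le7$.

(i) If $|A|=7$, then $|W|\le9$.

(ii) If $|A|=8$, then $|W|\le6$. If in addition, for every $w\in W$ there is $i\in A$ such that $A-i+w$ contains no independent $4$-set, then $|W|\le4$.
\end{lemma}
\begin{proof}
The set $A$ induces a $(3,4)$-graph $G_A$. A vertex of degree $d$ in $G_A$ has at most $7-2d$ neighbors in $W$. Two vertices of $W$ that miss the same independent triple of $A$ must be adjacent, so each such triple is missed by at most two of them.

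(i) All degrees of $G_A$ are $1$, $2$ or $3$. Suppose first that $b$ has degree $1$. Its five non-neighbors induce a cycle $c_0\dots c_4$. A vertex of $W$ not adjacent to $b$ misses at least two of the five triples $\{b,c_j,c_{j+2}\}$, and exactly two only if it has two neighbors on the cycle. If there were five such vertices, then each would have two neighbors on the cycle, and two of them would miss $\{b,c_0,c_2\}$. These two would be adjacent to each other and to $c_1$, which is impossible. So $|W|\le5+4$.

Next suppose that the minimum degree is at least $2$ and some vertex has degree $3$. Two of its three non-neighbors complete it to an independent triple, so $|W|\le2+1+3+3$.

Otherwise $G_A$ is a cycle $c_0\dots c_6$. Up to rotation, the neighbors in $A$ of any $w\in W$ lie in $\{c_0,c_2,c_4\}$. Then $w$ misses $\{c_1,c_3,c_5\}$ and $\{c_1,c_3,c_6\}$. There are seven independent triples, so $|W|\le7$.

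(ii) By Lemma \ref{class} we may assume that $\Gamma\subseteq G_A$. The vertices of $C=\{1,2,5,6\}$ have the following neighborhoods in $A$:
\[
\{0,2,5\},\qquad\{1,3,6\},\qquad\{1,4,6\},\qquad\{2,5,7\}.
\]
Let $W'$ be the set of vertices of $W$ with a neighbor in $C$. Then $|W'|\le4$, and each vertex of $W'$ misses one of these four triples. A vertex $w\in W\setminus W'$ has a non-neighbor in each of the edges $\{3,4\}$ and $\{7,0\}$, so it misses two disjoint triples from the list. Thus $|W'|+2|W\setminus W'|\le8$, and $|W|\le6$. For any $i\in A$, one of the two disjoint triples avoids $i$. So the additional hypothesis forces $W=W'$.
\end{proof}

Now take $m=7$ in Section \ref{setup}. If $p\le6$, then $\tau\le28/3$ by \eqref{tab}. If $p=7$, then $u\le9$ by Lemma \ref{seven}(i) and $u_2\le5$ by Lemma \ref{match}, so \eqref{k1} gives $\tau\le7+14/6=28/3$. If $p=8$, then $u\le4$ by Fact \ref{f}(iii) and Lemma \ref{seven}(ii), and again $\tau\le28/3$.

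Hence $T(7)\le28/3$. Since $\theta(7)+1=9$, Lemma \ref{rec} gives $\theta(8)=28/3$.

\subsection{Failure of weak stability for $RT(n,3,8,o(n))$}

Let $Z_n$ be the graph built from $\Gamma$ in Lemma \ref{con}, and let $X,X'$ be the sides of one of its BE-graphs. There are $(\frac1{392}+o(1))n^2$ edges between them. We recall Szemer\'edi's observation \cite{sz} that, uniformly for $A\subseteq X$ and $A'\subseteq X'$,
\begin{equation}\label{half}
e(A,A')\le\tfrac12|A||A'|+o(n^2).
\end{equation}
Indeed, put $\alpha=\alpha(Z_n)$. If more than $\alpha$ vertices of $A$ had more than $(|A'|+\alpha)/2$ neighbors in $A'$, then two of them would be adjacent, and their common neighborhood in $A'$ would contain an edge. This would be a $K_4$ in the BE-graph.

Fix $N$, and let $S_{n,N}$ be the balanced blow-up of $Z_N$ on $n$ vertices. Identify its vertex set with that of $Z_n$ in any way. Its classes split each of $X,X'$ into $N$ parts, and each pair of parts $A\subseteq X$, $A'\subseteq X'$ is complete or empty in $S_{n,N}$. By \eqref{half}, in either case the two graphs differ in at least $e_{Z_n}(A,A')-o(n^2)$ pairs between $A$ and $A'$. So they differ in at least $n^2/400$ pairs once $n$ is large in terms of $N$.

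If $N=N(n)$ tends to infinity slowly enough, then both $Z_n$ and $S_{n,N(n)}$ are asymptotically extremal, and their distance is at least $n^2/400$. This completes the proof of Theorem \ref{main}.\hfill$\Box$

\section{Proof of Theorem \ref{main2}}\label{s4}

By \eqref{lower}, Lemma \ref{rec} and $\theta(8)=28/3$, it suffices to prove
\[
T(8)\le13,\qquad T(9)\le14,\qquad T(10)\le17.
\]
We use the setting of Section \ref{setup}, and begin with a lemma for even $m$. Say that $w,w'\in U$ \emph{conflict} if the set consisting of $w$, $w'$ and their partners is not independent. Put $d(J)=\sum_{j\in J}d(j)$.

\begin{lemma}\label{ev}
Let $m=2k$.

(i) For $w\in U$, the graph $G+w$ is a $(3,k+1)$-graph. So is $G+w+w'$ if $w,w'$ conflict.

(ii) If $J\subseteq I$ is an independent $k$-set, then
\[
2(p+u-k)\le k(2k+1)-d(J)\qquad\text{and}\qquad d(J)\ge2p-3k.
\]
In particular, $u\le k^2+3k-2p$. If $J=N_G(v)$ for some $v\in I$, then $d(J)\ge2p-2k-2$.
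\end{lemma}
\begin{proof}
(i) By Fact \ref{f}(i), an independent $(k+1)$-set has at least two vertices in $U$, and if it has exactly two then it contains their partners.

(ii) No vertex outside $J$ misses $J$. For $j\in J$, let $Z_j$ be the set of vertices whose only neighbor in $J$ is $j$. Then
\[
2(p+u-k)\le\sum_{j\in J}\big(|N(j)|+|Z_j|\big).
\]
The set $(J-j)\cup Z_j$ is independent. By Fact \ref{f}(i), either $|Z_j|\le1$, or $Z_j$ consists of two vertices of $U$ with partners in $J-j$. By Fact \ref{f}(ii) we have $|N(j)|\le2k-d(j)$, with strict inequality in the second case. So $|N(j)|+|Z_j|\le2k+1-d(j)$, which gives the first inequality.

Each $Z_j$ has at most one vertex in $I$, so $d(J)\ge2(p-k)-k$. If $J=N_G(v)$, then $v$ contributes $k$ rather than $2$ to this count.
\end{proof}

\subsection{$\rho(3,9)=6/13$}

Let $m=8$. If $p\le8$, then $\tau<13$ by \eqref{tab}. If $9\le p\le11$, then $G$ has an independent $4$-set. So $u\le28-2p$ by Lemma \ref{ev}, and $\tau\le(28+p)/3\le13$ by \eqref{k1}.

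If $p=12$, then $G+w$ is $4$-regular for each $w\in U$. Thus either $u=0$, or $e(G)=22$ and Fact \ref{f}(ii) gives $4u\le96-4\cdot22$. Hence $\tau<13$. Finally, if $p=13$, then $u=0$ by Lemma \ref{ev}(i). Thus $T(8)\le13$.\hfill$\Box$

\subsection{$\rho(3,10)=13/28$}

Let $m=9$, so that $G$ is a $(3,5)$-graph. By \eqref{tab} we may assume that $10\le p\le13$. By Fact \ref{f}(i), the vertices of $U$ missing an independent $4$-set $J\subseteq I$ are pairwise adjacent. Hence
\begin{equation}\label{nine}
u\le2+\sum_{j\in J}d_U(j)\le2+\sum_{j\in J}(9-2d(j)).
\end{equation}

\Part{I}{$p=10,11$}
We show that $u\le14$ if $p=10$, and that $u\le11$ if $p=11$. This suffices by \eqref{k1}, because $u_2\le10$ in the first case, and $u_2\le7$ in the second by Lemma \ref{match}.

Suppose that $d(v)\le2$ for some $v\in I$. Lemma \ref{seven} applies to the non-neighbors of $v$ in $I$ and in $U$. For $p=10$ it gives $u\le7+6$ if $d(v)=1$, and $u\le5+9$ if $d(v)=2$. For $p=11$ we must have $d(v)=2$, and it gives $u\le5+6$.

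So assume that all degrees of $G$ are $3$ or $4$. Then \eqref{nine} gives $u\le14$, which settles $p=10$. If $p=11$, then by parity some vertex has degree $4$, and three of its six non-neighbors complete it to an independent $4$-set $J$. Now \eqref{nine} gives $u\le12$. In the case of equality, some $j\in J$ has $d(j)=3$ and has a set $Z$ of three neighbors in $U$, all missing $J-j$. By Fact \ref{f}(ii) their partners lie in $N(j)$. Then $(J-j)\cup Z$ violates Fact \ref{f}(i) with $\beta=1$. So $u\le11$.

\Part{II}{$p=12$}
It suffices to show that $u\le6$. By Fact \ref{f}(iii), every $w\in U$ has $d(w)\ge3$, so Fact \ref{f}(ii) gives $3u\le108-4e(G)$. We are done if $e(G)\ge22$. Otherwise, by Lemma \ref{class}, $G$ is $F$ with at most one extra edge. This edge avoids the $z_i$, which already have degree $4$. By Fact \ref{f}(ii), at most four vertices of $U$ have a neighbor among the $z_i$.

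Let $w\in U$ miss all the $z_i$, and choose $h\in\{1,2\}$ such that the partner of $w$ is not in $V_h$. By Fact \ref{f}(iii), $w$ misses no independent $4$-set in $V_h$. By symmetry, suppose that $h=1$. The vertex $w$ has a non-neighbor in each of the edges $v_1v_2$ and $v_5v_6$, and any such choice of two non-neighbors must form the extra edge. As $G$ is triangle-free, this edge is $v_1v_5$ or $v_2v_6$. Moreover, $w$ is adjacent to the other two vertices $a,b$ of $\{v_1,v_2,v_5,v_6\}$. These have degree $3$ and no common neighbor in $G$.

Since there is only one extra edge, $h$ and $\{a,b\}$ are the same for all such $w$. If there were three such vertices, then Fact \ref{f}(ii) would put their partners in $N(a)\cap N(b)$, which is impossible. Hence $u\le4+2$.

\Part{III}{$p=13$}
Here $G$ is $4$-regular, and $d(w)\ge4$ for all $w\in U$ by Fact \ref{f}(iii). So Fact \ref{f}(ii) gives $4u\le13$, and $\tau\le14$ by \eqref{k1}.

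\medskip
By Parts (I)--(III), $T(9)\le14$.\hfill$\Box$

\subsection{$\rho(3,11)=8/17$}

Let $m=10$, and suppose that $\tau>17$. By \eqref{tab} we have $12\le p\le17$. If $p=17$, then $u=0$ by Lemma \ref{ev}(i), contradicting \eqref{k1}.

\Part{I}{$p=12,13$}
By \eqref{k2} with $t_2\le22$ and $t_3\le27$, we have $u\ge24$ if $p=12$, and $u\ge16$ if $p=13$. If $G$ has an independent $5$-set, this contradicts the bound $u\le40-2p$ of Lemma \ref{ev}. Otherwise $G$ has minimum degree at least $p-9$. Take an independent $4$-set of $G$. The vertices of $U$ missing it contain no independent triple, so there are at most five of them. Thus $u\le5+4(28-2p)$ by Fact \ref{f}(ii), again a contradiction.

\Part{II}{$p=14$}
We have $u+u_2\ge19$ by \eqref{k1}, $u_2\le8$ by \eqref{tab}, and $u\le12$ by Lemma \ref{ev}. So $u\ge11$ and $u_2\ge7$. By Lemma \ref{ev}(ii), every independent $5$-set $J\subseteq I$ has $d(J)\le15$, and no vertex of $G$ has degree $5$.

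Some two vertices of $U_2$ conflict, since otherwise $U_2$ and its partners would violate Fact \ref{f}(i). By Lemma \ref{ev}(i), it follows that $e(G)\ge32-10=22$. So some vertex of $G$ has degree $4$. It has nine non-neighbors, so it lies in an independent $5$-set $J$. As $d(J)\le15$, some $y\in J$ has $d(y)\le2$.

Let $G'$ be the subgraph of $G$ induced by the non-neighbors of $y$, and put $W=U\setminus N(y)$ and $W_2=W\cap U_2$. The definition of a $10$-system, applied to $N(y)$, gives $d(y)+d_U(y)+|N(y)\cap U_2|\le10$. Hence
\begin{equation}\label{w}
|W|+|W_2|\ge9+d(y).
\end{equation}
For $w\in W$, the graph $G'+w$ is a $(3,5)$-graph by Lemma \ref{ev}(i). In particular, $d(y)\ne0$. For $j\in V(G')$, the set $X_j=\{y\}\cup(N(j)\setminus N(y))$ is independent. Let $\beta_j$ count the vertices of $X_j\cap W_2$ whose partners lie outside $X_j$. Summing Fact \ref{f}(i) over these sets gives
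\begin{equation}\label{b1}
4e(G')+\sum_{w\in W}|N(w)\cap V(G')|+\sum_j\beta_j\le8|V(G')|.
\end{equation}
If $d(y)=1$, then each $G'+w$ is $4$-regular. So \eqref{b1} gives $88+4|W|\le96$, contradicting \eqref{w}.

Thus $d(y)=2$, $|V(G')|=11$ and $|W|\ge6$. Each $w\in W$ has at least $a=\max\{3,20-e(G')\}$ neighbors in $G'$. We claim that every $w\in W_2$ with partner $i\ne y$ is counted by some $\beta_j$. This is clear if $i\in N(y)$. If $i\in V(G')$ and the claim fails, then every neighbor of $w$ in $G'$ is adjacent to $i$. The non-neighbors of $i$ in $G'$, of which there are at least six, contain an independent triple. Together with $y,i,w$, this triple violates Fact \ref{f}(i). So the claim holds, and $\sum_j\beta_j\ge|W_2|-1$. Now \eqref{w} and \eqref{b1} give
\[
88\ge4e(G')+a|W|+|W_2|-1\ge4e(G')+6(a-1)+10=4(e(G')+a)+2a+4\ge90,
\]
a contradiction.

\Part{III}{$p=15,16$}
Every $w\in U$ has a neighbor in $I$ that is not adjacent to its partner $i$. Otherwise $w$, $i$ and an independent $4$-set among the at least nine non-neighbors of $i$ in $G$ would violate Fact \ref{f}(i). Summing Fact \ref{f}(i) over the sets $N(j)$ with $j\in I$ therefore gives
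\begin{equation}\label{b2}
4e(G)+\sum_{w\in U}d(w)+u_2\le10p.
\end{equation}
If $p=16$, then $u\ge4$ by \eqref{k1}, and $e(G)+d(w)\ge40$ for every $w\in U$ by Lemma \ref{ev}(i). Since $u_2\ge1$, this contradicts \eqref{b2}.

Let $p=15$, so that $u+u_2\ge13$ and $u\ge7$. Suppose that $U$ does not contain two disjoint conflicting pairs. After deleting at most two vertices of $U$, the remaining ones and their partners form an independent set. So $(u-2)+2(u_2-2)\le10$. This gives $u+2u_2\le16$ and hence $u_2\le3$. By \eqref{k1} and $u_3\le u_2$, we get $\tau\le15+(u+3u_2)/10<17$, a contradiction.

So there are two disjoint conflicting pairs. By Lemma \ref{ev}(i), each such pair $w,w'$ satisfies $e(G)+d(w)+d(w')\ge39$. The same lemma gives $e(G)\ge40-10=30$, and $d(w)\ge2$ for all $w\in U$. By \eqref{b2},
\[
150\ge2e(G)+78+2(u-4)+u_2=2e(G)+70+u+(u+u_2)\ge150.
\]
Hence $e(G)=30$, $u=7$, and some $w\in U$ has exactly two neighbors $y,y'$ in $I$. The other $13$ vertices of $I$ induce a $(3,5)$-graph, which has $26$ edges. So at least nine of them miss $\{y,y'\}$. These contain an independent $4$-set, giving $\alpha(G)\ge6$, a contradiction.

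\medskip
By Parts (I)--(III), $T(10)\le17$. This completes the proof of Theorem \ref{main2}.\hfill$\Box$

\section{Proof of Theorem \ref{main3}}\label{s5}

By \eqref{lower} and \cite{hhkp}, $\theta(s)\ge(1+o(1))s^2/(8\log s)$, which is the second inequality. Lemma \ref{rec} gives $\theta(s)\le T(s-1)+s$. So it remains to show that $T(m)\le(1+o(1))m^2/(4\log m)$. We combine \eqref{opt} with a standard random sparsification.

Let $S$ be independent in $B$, and let $K$ be a maximal $H$-independent subset of $S$. Summing \eqref{opt} over $K$ gives $2x(K)+x(S\setminus K)\le2|K|$. All weights are at most $1$, so $2x(S)\le|S|+|K|\le m$. In particular, $x(N_B(v))\le m/2$ for every $v$. Also $x(N_H(v))\le2$.

Let $\varepsilon=1/\log m$. Select each vertex $v$ independently with probability $\varepsilon x_v$, and then delete one end of every selected $H$-edge. The remaining vertices induce a subgraph $B'$ of $B$ with $\alpha(B')\le m/2$. Its numbers $n'$ of vertices and $e'$ of edges satisfy
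\[
\mathbb En'\ge\varepsilon(1-\varepsilon)\tau,\qquad 2\,\mathbb Ee'\le\varepsilon^2\tau m/2\le D\,\mathbb En',\qquad\text{where } D=\frac{\varepsilon m}{2(1-\varepsilon)}.
\]
Since $B'$ is triangle-free, Shearer's theorem \cite{sh} gives $\alpha(B')\ge n'f(2e'/n')$, where the function $f(d)=(d\log d-d+1)/(d-1)^2$ is decreasing and convex. Hence $m/2\ge n'f(D)+f'(D)(2e'-Dn')$. Taking expectations,
\[
\frac m2\ge\varepsilon(1-\varepsilon)\tau f(D)=(2+o(1))\frac{\tau\log m}m,
\]
as required.\hfill$\Box$

\section{Concluding remarks and problems}\label{crp}

The values of $\theta(s)$ for $s=3,\dots,11$ are now known to be $2,3,5,6,8,\frac{28}3,13,14,17$. So Conjecture \ref{even} holds for $q=2,3,5$ and fails for $q=4,6$. By Lemma \ref{con}, it fails whenever some largest $(3,q)$-graph has two edges with disjoint neighborhoods. We do not know how often this happens.

\begin{problem}
Is $\theta(2q)>r(3,q)$ for infinitely many $q$? Is $\rho(3,12)=\frac{26}{55}$?
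\end{problem}

Conjecture \ref{odd} remains open for $q\ge7$. A proof for all $q$ would say something about the growth of $r(3,q)$. Double every vertex of a largest $(3,2k+1)$-graph, and join the two copies in $H$. This gives a $6k$-system, so the conjecture implies
\[
r(3,3k+1)-1\ge\tfrac43\big(r(3,2k+1)-1\big).
\]
The bounds of \cite{hhkp,sh} give this only with $\frac98-o(1)$ in place of $\frac43$.

Finally, our proof that weak stability fails uses only the presence of a BE-graph of linear size. It does not exclude stability of the underlying weighted graph. We have not addressed that question, or weak stability for $s=9,10,11$.

\begin{thebibliography}{99}
\small
\bibitem{be} B. Bollob\'as and P. Erd\H{o}s, On a Ramsey-Tur\'an type problem, \emph{J. Combin. Theory Ser. B} 21 (1976), 166--168.
\bibitem{bes} W. G. Brown, P. Erd\H{o}s and M. Simonovits, Extremal problems for directed graphs, \emph{J. Combin. Theory Ser. B} 15 (1973), 77--93.
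\bibitem{ehsss} P. Erd\H{o}s, A. Hajnal, M. Simonovits, V. T. S\'os and E. Szemer\'edi, Tur\'an-Ramsey theorems and simple asymptotically extremal structures, \emph{Combinatorica} 13 (1993), 31--56.
\bibitem{ehss} P. Erd\H{o}s, A. Hajnal, V. T. S\'os and E. Szemer\'edi, More results on Ramsey-Tur\'an type problems, \emph{Combinatorica} 3 (1983), 69--81.
\bibitem{er} P. Erd\H{o}s and C. A. Rogers, The construction of certain graphs, \emph{Canad. J. Math.} 14 (1962), 702--707.
\bibitem{es} P. Erd\H{o}s and V. T. S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 395--404.
\bibitem{gr} J. Goedgebeur and S. P. Radziszowski, New computational upper bounds for Ramsey numbers $R(3,k)$, \emph{Electron. J. Combin.} 20(1) (2013), P30.
\bibitem{gy} J. E. Graver and J. Yackel, Some graph theoretic results associated with Ramsey's theorem, \emph{J. Combin. Theory} 4 (1968), 125--175.
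\bibitem{hhkp} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718.
\bibitem{hl} X. Hu and Q. Lin, Two Ramsey-Tur\'an numbers involving triangles, arXiv:2212.07234.
\bibitem{hl2} X. Hu and Q. Lin, A step towards the Ramsey-Tur\'an conjecture for $K_3$ and $K_6$, arXiv:2409.04042.
\bibitem{kery} G. K\'ery, On a theorem of Ramsey (in Hungarian), \emph{Mat. Lapok} 15 (1964), 204--224.
\bibitem{kkl} J. Kim, Y. Kim and H. Liu, Two conjectures in Ramsey-Tur\'an theory, \emph{SIAM J. Discrete Math.} 33 (2019), 564--586.
\bibitem{rk} S. P. Radziszowski and D. L. Kreher, On $(3,k)$ Ramsey graphs: theoretical and computational results, \emph{J. Combin. Math. Combin. Comput.} 4 (1988), 37--52.
\bibitem{sh} J. B. Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983), 83--87.
\bibitem{ss} M. Simonovits and V. T. S\'os, Ramsey-Tur\'an theory, \emph{Discrete Math.} 229 (2001), 293--340.
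\bibitem{sz} E. Szemer\'edi, On graphs containing no complete subgraph with 4 vertices (in Hungarian), \emph{Mat. Lapok} 23 (1972), 113--116.
\end{thebibliography}
\end{document}
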